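# Fermion masses in coupled technicolor without a self-energy ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doff and Natale obtained fermion masses proportional to the technicolor and QCD scales by assuming that both theories have hard, logarithmically falling self-energies. Later work argued that coupling the two gap equations is enough to produce this behavior. We settle the question in the improved ladder approximation, with any number of species, flavor mixing, running couplings and the full nonlinearity. For connected attractive interactions we prove that masses of this form occur if and only if the heavy-boson coupling lies in a critical window, whose width we determine. Inside the window the whole mass matrix is one eigenvector of a linear problem, up to power corrections. Weak links of strength $\epsilon$ give mass ratios $1:\epsilon:\epsilon^2:\dots$, which accommodates the top–bottom splitting. The first generation must then also take its mass from technicolor. Pion decay limits the part of the electron mass due to the $u,d$ condensate to $3\times10^{-7}$.

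## 1 Introduction

The standard model accommodates the charged fermion masses but explains none of them. In technicolor (TC) [1] they are fed down from a condensate of scale $\mu$ by bosons of mass $M$, and are normally of order $\mu^3/M^2$. This is too small once $M$ is large enough to suppress flavor changing neutral currents.

Doff and Natale [2] proposed to avoid the suppression by taking, for both TC and QCD,

$$\Sigma(p^2)=\mu\,[1+bg^2\ln(p^2/\mu^2)]^{-\gamma}. \tag{1}$$

In an $SU(9)\times SU(3)_H$ model they found third generation masses of order $\alpha\mu_{tc}$ and first generation masses of order $\alpha\mu_{qcd}$. Eq. (1) was an assumption, and the bottom and tau masses came out above 100 GeV. The most developed form of the proposal is the coupled scenario [3–5]. It argues, from numerical solutions and boundary conditions, that Eq. (1) follows whenever heavy bosons connect the two gap equations.

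An older line of work obtains hard self-energies from a nearly critical four-fermion interaction [6], also with a running gauge coupling [7]. The effect is attributed to a light composite scalar [8], and resembles technicolor with a massless scalar doublet [9]. The idea that criticality enhances fermion masses belongs to these papers. Systems with several channels have been solved numerically [10], and there are existence theorems for the gap equation of a single fermion species [11]. We know of no result that controls the solutions of the coupled nonlinear matrix equations uniformly in the ratio of scales.

We give such a result here. Let $\Lambda$ be the heavy scale, $g$ the strength of the heavy interaction, $g_c$ its critical value and $\delta=g_c/g-1$. Let $Z\sim[\ln(\Lambda^2/\mu^2)]^\gamma$ be the TC mass renormalization factor. Throughout the subcritical region and the critical window, the mass matrix of all the fermions is

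$$m=m_*U+O\!\left(\frac{Z\mu^3}{\Lambda^2}\right),\qquad m_*\asymp\frac{Z\mu^3}{|\delta|\Lambda^2+Z^2\mu^2}. \tag{2}$$

The matrix $U$ is independent of the infrared dynamics, and $\asymp$ denotes upper and lower bounds with constants independent of $\Lambda/\mu$. Eq. (2) replaces the ansatz by which Ref. [2] interpolates between soft and hard behavior.

In Section 2 we prove Eq. (2) and find when Eq. (1) holds. In Section 3 we introduce a class of models with hierarchical $U$, and in Section 4 we compute a spectrum. Section 5 deals with the QCD contribution to the first generation, and Section 6 contains our conclusions.

## 2 The self-energies of the coupled system

### 2.1 The gap equations

We use the Landau gauge ladder approximation without wave function renormalization, with the Higashijima–Miransky kernel [12] for gluons and technigluons. We set the cutoff $\Lambda=1$ and write $x=p^2$ and $x\vee y=\max(x,y)$.

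Each species $a$ has multiplicity $d_a$ and a Hermitian flavor matrix $\Sigma_a(x)$. For collections of such matrices, $\langle Y,Y'\rangle=\sum_a d_a\,{\rm tr}\,Y_aY'_a$, and $|Y|$ is the largest operator norm. Inequalities refer to the order of Hermitian matrices, and numbers stand for multiples of the identity. The equations are

$$\Sigma_a(x)=m_a(x)+\int_0^1k_a(x\vee y)S_a(y)\,dy,\qquad m(x)=g\int_0^1H(x,y)S(y)\,dy, \tag{3}$$

where

$$S=\frac{x\Sigma}{x+\Sigma^2},\qquad k_a=\frac{\lambda_a(x)}{x}.$$

Here $\lambda_a=\sum 3C_2\alpha/4\pi$, summed over TC and QCD. The matrix $m$ is the current mass generated by the heavy interaction. We make three hypotheses.

**(H1) Asymptotic freedom.** Each $\lambda_a\ge0$ is a fixed, bounded, continuous, nonincreasing function of $x/\mu^2$. There is a technifermion species $T$ such that, for $x\ge\mu^2$,

$$\lambda_a\le\lambda_T\le\lambda_T(\mu^2)=\tfrac18,\qquad \beta_1\lambda_a^2\le-x\lambda_a'\le\beta_2\lambda_a^2,\qquad 0<\beta_1\le\beta_2<4 .$$

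This defines $\mu$ as the scale where the TC coupling has half its critical value. For one gauge group at one loop $\beta_{1,2}=1/\gamma$, so the requirement is $\gamma>1/4$. The values $15/23$ and $4/7$ of Ref. [2] satisfy it.

**(H2) TC condenses by itself.** For some fixed ratio $x_1/\mu^2\in(0,1)$, the kernel $k_T(x\vee y)$ on $[x_1,\mu^2]$ has largest eigenvalue $\rho>1$.

**(H3) The heavy interaction is attractive and connected.** It is a fixed finite sum $H=\sum_bh_b(x,y)A_b$. Each $h_b$ is continuous, symmetric and strictly positive on $[0,1]^2$. Each $A_b$ is a self-adjoint linear map that preserves nonnegative matrices. With $A=\sum_bA_b$, the matrices $A1$ and $(1+A)^nY$ are positive definite, for some $n$ and all nonzero $Y\ge0$.

Vectorlike exchange of bosons with generators $t_i$ and fixed $M/\Lambda$ gives a term of this type. It has $A_bY=\sum_it_iYt_i$, and $h_b$ is the coupling times the exact angular average

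$$\frac{2}{x+y+M^2+\sqrt{(x+y+M^2)^2-4xy}}\le\frac1{x\vee y+M^2}. \tag{4}$$

Contact interactions have $h_b=1$. We remove the positivity assumption in Section 2.5.

Below, $\mu$ is small and $g$ lies in a fixed compact subinterval of $(0,\infty)$. We write $Y\lesssim Y'$ if $Y\le cY'$ with $c$ independent of $\mu$, $g$, the momenta and the solution. The symbol $\asymp$ means that this holds in both directions.

### 2.2 The running and the critical coupling

Define

$$Z_a(x)=\exp\int_x^1k_a\,dy,\qquad Z=Z_T(\mu^2),\qquad z(x)=Z_T(x)/Z .$$

At one loop $z(x)$ is precisely the logarithmic factor in Eq. (1). By (H1),

$$(\mu^2/x)^{1/8}\le z(x)\le\Big[1+\frac{\beta_2}{8}\ln\frac{x}{\mu^2}\Big]^{-1/\beta_2},$$

and

$$Z^4\le\frac1\mu,\qquad\int_{\mu^2}^1z^4\,\frac{dx}x\lesssim1,\qquad\int_{\mu^2}^xZ_a\,dy\le2xZ_a(x). \tag{5}$$

For $\mu^2\le X\le1/2$, let $L_X$ be the operator with kernel $k_a(x\vee y)$ on $[X,1]$. Direct integration gives $L_Xx^{-s}\le x^{-s}/[8s(1-s)]$ for $0<s<1$. The Schur test with $s=1/2$ gives $\|L_X\|\le1/2$. Hence $R_X=(1-L_X)^{-1}$ exists and preserves order. Uniformly in $X$,

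$$R_X\,x^{-3/4}\le3x^{-3/4},\qquad R_X1\asymp Z_a . \tag{6}$$

The first bound follows from $s=3/4$. For the second, $\int_x^1k_aZ_a=Z_a-1$ implies $(1-L_X)Z_a\le1$, so $R_X1\ge Z_a$.

For the opposite inequality put $W=\exp\int_x^1(\lambda_a+16\lambda_a^2)\,dy/y$. By (H1) we have $W\asymp Z_a$, $\int_X^xW\le2xW$ and $-x(\lambda_aW)'\le7\lambda_a^2W$. Therefore

$$(1-L_X)W\ge1+16\int_x^1\lambda_a^2W\frac{dy}y-2\lambda_aW\ge1-2\lambda_a(1)\ge\tfrac34 ,$$

and $R_X1\le4W/3$. We drop the subscript $X$ when $X=\mu^2$.

We shall also use the following consequence of (H3):

$$B\ge0,\quad B\gtrsim AB\quad\Longrightarrow\quad B\asymp AB\asymp|B| . \tag{7}$$

Indeed, iteration gives $B\gtrsim(1+A)^nB\gtrsim|B|$, the last step by compactness of the nonnegative matrices of unit norm.

Consider now $L+gH$ on $L^2[\mu^2,1]$, with scalar product $(f,f')=\int\langle f,f'\rangle$. It is compact and self-adjoint. Its largest eigenvalue is convex in $g$ and lies between $cg$ and $1/2+c'g$, with $c,c'>0$. It therefore equals one at a unique value $g_c\asymp1$, which we call the critical coupling.

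Replacing a trial function $f_+-f_-$ by $f_++f_-$, where $f_\pm$ are its positive and negative parts, preserves the norm and does not lower the quadratic form. So there is a critical eigenfunction $\varphi\ge0$. We normalize it by $|\int\varphi|=1$ and put

$$U(x)=g_c\int_{\mu^2}^1H(x,y)\varphi(y)\,dy,\qquad\varphi=RU. \tag{8}$$

With $B=\int\varphi$ we have $U\asymp AB$ and $B\ge\int_{\mu^2}^1 U$. Eqs. (6) and (7) give

$$U\asymp1,\qquad\varphi_a\asymp Z_a . \tag{9}$$

Neither $g_c$ nor $U$ involves the couplings below $\mu$.

We need to know that this eigenvector is isolated uniformly in $\mu$. Let $P=g_cHR$, acting on continuous functions on $[0,1]$ through their restriction to $[\mu^2,1]$. Then $PU=U$. With $\pi(f)=(\varphi,f)/(\varphi,U)$, we claim

$$\|f-\pi(f)U\|_\infty\lesssim\|(1-P)f\|_\infty . \tag{10}$$

The proof is Doeblin's argument from the theory of Markov chains. For $f\ge0$, the matrix $B_f=\int Rf=\int(R1)f$ has norm $\asymp\pi(f)$, and $Pf\gtrsim AB_f$. Also $PY\gtrsim AY$ for constant $Y\ge0$. So $Q=2^{-n}(1+P)^nP$ obeys $Qf\ge c\,\pi(f)U$ with $c>0$.

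The map $f\mapsto Qf-c\pi(f)U$ thus preserves order, and it sends $U$ to $(1-c)U$. It has norm $1-c$ with respect to $\|f\|_U=\inf\{t:-tU\le f\le tU\}$, which by Eq. (9) is equivalent to the supremum norm. For $\pi(f)=0$ this gives $c\|f\|_U\le\|(1-Q)f\|_U$. Since $1-Q$ is a fixed polynomial in $P$ times $1-P$, Eq. (10) follows. In particular $U$ is unique.

### 2.3 The nonlinear solutions

Put

$$\bar m=\max_x|m(x)|,\qquad r=\frac{Z\bar m}\mu,\qquad \xi=\frac{\delta\,\Lambda^2}{Z^2\mu^2}.$$

The mass law of Ref. [2], namely $\mu_{tc}$ times a logarithm to the power $-\gamma$, is the statement $r\asymp1$.

**Theorem 1.** *Under (H1)–(H3), Eq. (3) has a nonzero continuous solution $\Sigma\ge0$. Every such solution has the following properties, with constants that may depend on a fixed $w>0$.*

*(a) For $\xi\ge0$, $r\asymp(1+\xi)^{-1}$. For $\xi\le0$, $(1+|\xi|)^{1/2}\lesssim r\lesssim1+|\xi|$. Hence $r\asymp1$ if and only if $\xi$ stays bounded.*

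*(b) For $\xi\ge-w$ there is a number $m_*\asymp\bar m$ such that Eq. (2) holds and, for $x\ge\mu^2$,*

$$\Sigma(x)=m_*\varphi(x)+O\big(\mu\,(\mu^2/x)^{3/4}\big). \tag{11}$$

*(c) For $|\xi|\le w$, $\Sigma_T(x)\asymp\mu z(x)$ on all of $[\mu^2,1]$. Every other species has $\Sigma_a(x)\asymp\mu Z_a(x)/Z$ for $x\ge Z^{4/3}\mu^2$.*

Part (c) is Eq. (1) up to bounded factors. The quark self-energies are hard too, but their scale is that of technicolor.

**Proof.** We use $0\le S\le\Sigma$ and $|S(x)|\le\sqrt x/2$. Define

$$N=\Sigma-S=\frac{\Sigma^3}{x+\Sigma^2},\qquad C_a(X)=\int_0^XS_a\,dy,\qquad\text{so that}\quad|C_a(X)|\le\tfrac13X^{3/2}.$$

*Step 1: existence.* Add a bare mass $\eta\in(0,1]$ to the first equation in (3). The bound on $S$ makes its right side uniformly bounded and equicontinuous. It depends continuously on $\Sigma$ by dominated convergence. Schauder's theorem gives a solution with $\Sigma\ge\eta$.

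Let $f>0$ be the eigenfunction in (H2). Dropping nonnegative terms in Eq. (3) gives $\int f\,{\rm tr}\,\Sigma_T\ge\rho\int f\,{\rm tr}\,S_T$. This is impossible unless

$$|\Sigma_T(x)|^2\ge(\rho-1)x_1\quad\text{for some }x\in[x_1,\mu^2]. \tag{12}$$

By the Arzelà–Ascoli theorem, a subsequence converges to a solution as $\eta\to0$. It is nonzero by Eq. (12).

*Step 2: pointwise bounds.* Take any nonzero solution $\Sigma\ge0$ and let $B=\int_0^1S$, so that $m\asymp AB$. Since $|\Sigma|\lesssim1$, we have $S\gtrsim\Sigma\ge m$ on $[1/2,1]$. Hence $B\gtrsim AB$, and Eq. (7) gives $m(x)\asymp\bar m>0$. In particular $\Sigma_T$ is positive definite, so Eq. (12) holds.

For $x\ge X$ the equation reads $\Sigma=m+kC(X)+L_XS$. Using $S\le\Sigma$ and Eq. (6),

$$|\Sigma_a(x)|\lesssim\bar mZ_a(x)+\lambda_T(X)\,|C_a(X)|\,X^{-1/4}x^{-3/4}. \tag{13}$$

Taking $X=\mu^2$ shows that $|\Sigma|\le s\equiv c_1\mu(1+r)$ on $[\mu^2,1]$, for a constant $c_1\ge1$. It follows that $\Sigma_a(x)\ge c\bar m+\int_x^1\lambda_a\Sigma_a\,dy/(y+s^2)$. Iterating,

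$$\Sigma_a(x)\gtrsim\bar m\exp\int_x^1\frac{\lambda_a\,dy}{y+s^2}\ \ge\ \bar mZ_a(x)\,(1+s^2/x)^{-1/8}. \tag{14}$$

As $x$ varies in $[x_1,\mu^2]$, the kernels in the equation for $T$ change by bounded factors. So $\Sigma_T(x)\asymp\Sigma_T(\mu^2)$ there. If $r\le1$, Eqs. (12) and (13) give $|\Sigma_T|\asymp\mu$ on this interval. Hence

$$|C_T(\mu^2)|\gtrsim\mu^3\qquad(r\le1). \tag{15}$$

*Step 3: an exact identity.* With $K(x,y)=k(x\vee y)+g_cH(x,y)$, Eq. (3) becomes $\Sigma+\delta m=\int_0^1KS$. We pair it with $\varphi$ over $[X,1]$ and use $\varphi=\int_{\mu^2}^1K\varphi$. The result is

$$\delta\int_X^1\langle\varphi,m\rangle+J_X+E_X=\int_0^X\langle\Phi_X,S\rangle, \tag{16}$$

where

$$J_X=\int_X^1\langle\varphi,N\rangle,\qquad\Phi_X(y)=\int_X^1K(y,x)\varphi(x)\,dx,$$

$$E_X=\int_{\mu^2}^Xdx\int_X^1dy\,\langle\varphi(x),K(x,y)S(y)\rangle .$$

The first term of Eq. (16) is $Z\mu^3\xi r$ times a factor $\asymp1$.

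For $y\le X$, the two parts of $K$ give $\Phi_{X,a}\asymp(Z_a(X)-1)+1$. So the right side of Eq. (16) is comparable to

$$D_X=\sum_aZ_a(X)\,|C_a(X)| .$$

The inner integral in $E_X$ satisfies $\int_X^1KS\lesssim\Sigma(X)$. Also $|N_a|\le|\Sigma_a|^3/x$. Eqs. (5) and (13), with $|C_a(X)|^2\le X^3$, then give

$$E_X\lesssim\frac X{\mu^2}Z\mu^3r+\lambda_T(X)D_X,\qquad J_X\lesssim Z\mu^3r^3+\lambda_T(X)^3D_X. \tag{17}$$

The constants do not depend on $X$.

*Step 4: lower bound on $r$.* By asymptotic freedom, we can fix $X/\mu^2$ so large that the $D_X$ terms of Eq. (17) are absorbed by the right side of Eq. (16). If $r\le1$, Eq. (15) gives $D_X\gtrsim Z\mu^3$. With $\xi_+=\max(\xi,0)$ we obtain $1\lesssim\xi_+r+r+r^3$. Thus, whether or not $r\le1$,

$$r\gtrsim(1+\xi_+)^{-1}. \tag{18}$$

*Step 5: upper bound on $r$.* Take $X=\mu^2$, where $E_X=0$ and $D_X\lesssim Z\mu^3$, and write $J=J_{\mu^2}$. We claim that $J\gtrsim Z\mu^3r^2$ for $r\ge1$.

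If $2s^2\le1$, keep only the species $T$ and the interval $[s^2,2s^2]$. Eq. (14) gives

$$J\gtrsim Z\mu^3r^3z(2s^2)^4\gtrsim Z\mu^3r^3\,\mu/s\asymp Z\mu^3r^2 .$$

If $2s^2>1$, then $\mu r\gtrsim1$. The interval $[1/2,1]$ gives $J\gtrsim\bar m^3=Z\mu^3r^2\,(r/Z^4)$, and $r/Z^4\ge\mu r$ by Eq. (5). This proves the claim.

For $\xi\ge0$ both terms on the left of Eq. (16) are nonnegative. Hence $\xi r\lesssim1$ and $r\lesssim1$. For $\xi<0$ the same identity gives $r^2\lesssim1+|\xi|r$ and $|\xi|r\lesssim1+r^3$. With Eq. (18), this proves (a). Part (c) then follows from Eqs. (13) and (14).

*Step 6: the mass matrix.* On $[\mu^2,1]$ we have $S=R(m+kC-N)$, with $C=C(\mu^2)$. Inserting this in the definition of $m$,

$$(1+\delta-P)\,m=P(kC-N)+g_c\int_0^{\mu^2}HS\,dy=O\big(Z\mu^3(1+r^3)\big). \tag{19}$$

The estimate uses $\|Pf\|_\infty\lesssim\sum_a\int Z_a|f_a|$, $\int k_aZ_a\le Z$, and Eq. (17).

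For $\xi\ge-w$, part (a) gives $r\lesssim1$ and $|\delta|\bar m\lesssim Z\mu^3$. Eq. (10) now yields Eq. (2), with $m_*=\pi(m)$.

Finally, $\Sigma=R(m+kC)-(R-1)N$, where $|kC|+|N|\lesssim\mu^3/x\le\mu(\mu^2/x)^{3/4}$. Moreover $|R(m-m_*U)|\lesssim Z^2\mu^3\le\mu^{5/2}$. Eq. (6) gives Eq. (11). ∎

The window is narrow. For $\gamma=15/23$, $\mu=1$ TeV and $\Lambda=10^{16}$ GeV we find $Z\approx5$ and $Z^2\mu^2/\Lambda^2\approx3\times10^{-25}$.

### 2.4 Interactions without positivity

Chiral gauge groups need not satisfy (H3), so one may hope that they avoid the tuning. To test this, we allow complex matrices, with $S=x\Sigma(x+\Sigma^\dagger\Sigma)^{-1}$ and scalar product ${\rm Re}\sum_ad_a\,{\rm tr}\,Y_a^\dagger Y_a'$.

**Theorem 2.** *(a) Assume (H1), and let $H$ be any fixed continuous self-adjoint kernel. If a solution has $r\asymp1$, then $1/g$ lies within $O(Z^2\mu^2/\Lambda^2)$ of the spectrum of $HR$.*

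*(b) Suppose that the light-boson kernel has norm at most $1/[8(x\vee y)]$ for $x\ge\mu^2$. Suppose that the heavy-boson kernel has norm at most $\kappa/(x\vee y+M^2)$, with $\kappa\le1/16$ and $M\ge\mu$. Then, for any cutoff, every solution obeys*

$$|m|\le2\kappa\,\mu\,(\mu/M)^{4/3}. \tag{20}$$

**Proof.** (a) Eq. (13) and the estimate in Eq. (19) use only $|S|\le\min(|\Sigma|,\sqrt x/2)$ and $|N|\le|\Sigma|^3/x$. These remain true. So $\|(1-gHR)m\|_\infty\lesssim Z\mu^3\asymp Z^2\mu^2\bar m$.

Since $HR$ is bounded from $L^2$ to $L^\infty$, this implies $\|m\|_2\gtrsim\bar m$. The operator $HR$ is self-adjoint in the scalar product $(f,Rf')$, which is uniformly equivalent to the original one. The spectral theorem gives the claim.

(b) For $x\ge\mu^2$,

$$|\Sigma(x)|\le\frac3{16}\left[\frac{\mu^3}{3x}+\int_{\mu^2}^{\Lambda^2}\frac{|\Sigma(y)|}{x\vee y}\,dy\right].$$

The integral operator, with its prefactor, multiplies $x^{-2/3}$ by at most $27/32$. Iteration gives $|\Sigma|\le\frac25\mu(\mu^2/x)^{2/3}$. Therefore

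$$|m|\le\kappa\int\frac{|S|\,dy}{y+M^2}\le\kappa\left[\frac{\mu^3}{3M^2}+\frac{4\pi}{5\sqrt3}\,\mu\Big(\frac\mu M\Big)^{4/3}\right],$$

which implies Eq. (20). ∎

For gauge exchange between Weyl fermions, the Cauchy–Schwarz inequality gives $|\sum_it_i^TSt_i|\le|\sum_it_i^2|\,|S|$. With Eq. (4), $\kappa$ is thus bounded by Casimir eigenvalues. The model of Ref. [2] has $\alpha=1/45$. Allowing even horizontal sextets,

$$\kappa\le\frac3{4\pi}\cdot\frac1{45}\left(\frac{70}9+\frac{10}3\right)<\frac1{16}.$$

With the couplings and $\beta$ functions used there, the condition on the light bosons holds at $\mu=10$ TeV. For $M\ge10^{13}$ GeV, Eq. (20) bounds every current mass by $1.3$ eV. The gauge interactions of that model therefore cannot sustain Eq. (1).

The numerical solutions of Ref. [3] use a constant supercritical TC coupling, so our hypotheses do not cover them. Theorem 2 shows that their conclusion does not extend to asymptotically free TC with weakly coupled heavy bosons.

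## 3 A model with weak links

By Theorem 1, one tuning makes all connected fermions hard, and their mass ratios are those of $U$. We now make $U$ hierarchical. We borrow the idea of a cascade from radiative mass models [13]. Related hierarchies have been discussed with four-fermion interactions [14].

Let $H=H_0+\epsilon H_1$, where both terms are sums of the type in (H3), with associated maps $A_0$ and $A_1$. The strong part $A_0$ acts only within a core with projector $\Pi_0$, and is connected there. We have in mind the technifermions and the top quark.

Let $\Pi_n$ project on the range of $\sum_{j\le n}A_1^j\Pi_0$. These are the flavor directions reached from the core by at most $n$ weak links. We assume that $\Pi_\ell=1$ for some $\ell$. Together with the self-adjointness of $A_1$, this makes the full interaction connected.

**Theorem 3.** *Uniformly for small $\epsilon$ and $\mu$,*

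$$U(x)\asymp\sum_{n=0}^\ell\epsilon^n\,\Pi_n . \tag{21}$$

*Thus ${\rm rank}\,\Pi_0$ eigenvalues of $U$ are of order one. For $n\ge1$, exactly ${\rm rank}\,\Pi_n-{\rm rank}\,\Pi_{n-1}$ are of order $\epsilon^n$.*

**Proof.** The bounds $g_c\asymp1$ and $\int R1\asymp1$ are uniform in $\epsilon$. So Eq. (8) gives, for $B=\int\varphi$,

$$B\asymp U\asymp A_0B+\epsilon A_1B .$$

Since $|B|=1$, we have $B\lesssim\Pi_0+\epsilon A_1B$. Iterating $\ell$ times gives the upper bound in Eq. (21).

That bound forces $|\Pi_0B\Pi_0|\asymp1$ for small $\epsilon$. Eq. (7), applied in the core, gives $B\gtrsim A_0B\asymp\Pi_0$. Iterating $B\gtrsim\epsilon A_1B$ gives $B\gtrsim\epsilon^nA_1^n\Pi_0$. Summing over $n\le\ell$ gives the lower bound. The statement on eigenvalues follows from the min–max principle. ∎

No common flavor basis for the links is assumed, so the theorem includes mixing.

## 4 Computing the mass spectrum

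For contact interactions $U$ is constant, and Eq. (8) becomes algebraic:

$$U=g_cA(IU),\qquad I_a=\int_{\mu^2}^1R_a1\,dx . \tag{22}$$

For ordinary fermions $I_a$ equals one up to a correction of order $\lambda_a(\Lambda^2)$, which is at the percent level.

Treat each flavor as a species, with $(AY)_a=\sum_bG_{ab}d_bY_b$. These couplings come from gauge invariant products of two scalar bilinears, each a weak doublet. The links between up-type and down-type fermions are of the kind produced by heavy scalar exchange.

We put the top in the core and assign the other fermions to three levels: $\{b,c,\text{tau}\}$, $\{s,\text{muon}\}$ and $\{d,u,e\}$. We take one common coupling $G$ between all ordinary fermions on adjacent levels, counting the top as level zero. With $\epsilon=3g_cG$ and $I_a\simeq1$, Eq. (22) reads

$$U_1=\epsilon\big(U_t+\tfrac43U_2\big),\qquad U_2=\tfrac73\epsilon\,(U_1+U_3),\qquad U_3=\tfrac43\epsilon\,U_2 .$$

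Up to relative corrections of order $\epsilon^2$,

$$U_t:U_1:U_2:U_3=1:\epsilon:\tfrac73\epsilon^2:\tfrac{28}9\epsilon^3. \tag{23}$$

Running down to $M_Z$ enhances quarks relative to leptons by $[\alpha_s(M_Z)/\alpha_s(\Lambda)]^{4/7}\approx2.6$. Here we use the leading logarithm, with the values $\gamma_{qcd}=4/7$ and $\alpha_s(\Lambda)=1/45$ of Ref. [2]. Table 1 gives the result for $\epsilon=1/70$.

| Fermion | Ref. [2] | Eq. (23) | Data at $M_Z$ [15] |
|---|---|---|---|
| $t$ (GeV) | 160.3 | 168 (input) | 168 |
| $b$ (GeV) | 113 | 2.4 | 2.84 |
| $c$ (GeV) | 1.57 | 2.4 | 0.62 |
| tau (GeV) | 131.2 | 0.92 | 1.73 |
| $s$ (MeV) | 1100 | 80 | 53 |
| muon (MeV) | 1300 | 31 | 102 |
| $d$ (MeV) | 15.6 | 1.5 | 2.7 |
| $u$ (MeV) | 29.6 | 1.5 | 1.2 |
| $e$ (MeV) | 5.5 | 0.59 | 0.48 |

*Table 1. Charged fermion masses with a single weak coupling.*

All eight ratios are correct within a factor of four, whereas the largest discrepancy in Ref. [2] is a factor of about 75. We chose the levels and $\epsilon$ with the data in view, so the table illustrates the mechanism and is not a prediction.

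With unequal links, the masses and the CKM matrix can be fitted exactly. Write the desired mass matrices in positive Hermitian form, which right-handed rotations always allow. Split them into spectral pieces by level, $U=\sum_{n=0}^3\epsilon^nY_n$, and put $w_n=\langle Y_n,IY_n\rangle$. Choose

$$AY=a_0Y_0\langle Y_0,Y\rangle+\epsilon\sum_{n=1}^3a_n\big(Y_n\langle Y_{n-1},Y\rangle+Y_{n-1}\langle Y_n,Y\rangle\big).$$

The $Y_n$ have orthogonal supports. So Eq. (22) holds with $g_c=1$ when

$$a_nw_{n-1}=1-\epsilon^2a_{n+1}w_{n+1},$$

where $w_{-1}=w_0$ and the last term is absent for $n=3$. For small $\epsilon$ all the $a_n$ are positive. The resulting eigenfunction is positive definite, so it cannot be orthogonal to $\varphi$ and is the critical one.

## 5 The first generation and pion decay

In a connected system, $U$ does not depend on infrared QCD. By Eq. (2), the QCD condensate then affects the current mass ratios in the critical window at most at order $Z^2\mu^2/\Lambda^2$. Within our hypotheses, the relation $m_1\sim\alpha\mu_{qcd}$ of Refs. [2–5] would need a disconnected sector with its own tuning.

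For the electron we can exclude this without the ladder approximation. We use the well-known sensitivity of $\pi\to e\nu$ to pseudoscalar couplings [16].

Suppose that a part $\Delta m_e$ of the electron mass comes from the $u,d$ condensate, through an $SU(2)_L\times U(1)_Y$ invariant interaction that does not involve the TC condensate. At leading order in chiral perturbation theory, the symmetry fixes the corresponding term:

$$\mathcal L=-\Delta m_e\,(\bar\nu_L,\bar e_L)\,e^{i\vec\pi\cdot\vec\tau/F}\binom01e_R+{\rm h.c.},\qquad F\simeq92\ {\rm MeV}.$$

It contains a vertex $\pi^+\bar\nu_Le_R$ of magnitude $\sqrt2|\Delta m_e|/F$. The standard amplitude has the same spinor structure and magnitude $\sqrt2\,V_{ud}Fm_e/v^2$, with $v=246$ GeV. Their ratio $\zeta$ has modulus

$$|\zeta|=\frac{|\Delta m_e|}{m_e}\,\frac{v^2}{V_{ud}F^2}\simeq7.3\times10^6\,\frac{|\Delta m_e|}{m_e}.$$

The measured ratio of electronic to muonic pion decays agrees with the standard model to better than one percent [17]. Hence $|1+\zeta|^2<1.01$, and $|\zeta|<2.01$ for any phase. We conclude that

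$$|\Delta m_e|/m_e<3\times10^{-7}. \tag{24}$$

## 6 Conclusions

We have replaced the working hypothesis of Ref. [2] by a criterion. For connected attractive interactions, fermion masses proportional to the TC scale, with only a logarithmic dependence on the heavy scale, occur exactly when $|g_c/g-1|\lesssim Z^2\mu^2/\Lambda^2$. A tuning of this size remains necessary without positivity. Coupling the TC and QCD equations is therefore not sufficient.

Inside the window, the mass ratios and mixings follow from a linear ultraviolet problem, with power-suppressed errors. A cascade of weak links then produces all three generations and the top–bottom splitting from the TC scale alone. The light-quark condensate cannot supply the electron mass.

The theorems concern the improved ladder equations. They omit loops of composite scalars, which can change the logarithmic factors, and they fix the overall mass scale only up to a bounded factor. Our examples use effective four-fermion interactions, and we have not derived them from a unified group. We have not addressed the Higgs mass or the precision electroweak constraints. The main open problem is to find a mechanism that drives the coupling to its critical value.
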